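\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\title[The braid group action of a non-degenerate solution]{The braid group action of a non-degenerate set-theoretic solution of the Yang--Baxter equation}
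\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16T25, 20F36; Secondary: 14H30, 20B25}
\keywords{Yang--Baxter equation, set-theoretic solution, structure monoid, braid group, Hurwitz monodromy}

\begin{document}
\begin{abstract}
A finite bijective non-degenerate solution $(X,r)$ of the Yang--Baxter equation defines an action of the braid group $B_n$ on $X^n$, and the structure monoid of the solution is the set of orbits. We study the permutation groups themselves. For every such solution, every $n$ and every union of orbits, we determine the composition factors of the image of the pure braid group, with their multiplicities, apart from those whose order is bounded in terms of $X$ alone.

These factors are classical or alternating. The classical ones correspond to abelian chief factors of subgroups of the permutation group of the associated rack, taken up to duality, and they act on parabolic cohomology. The alternating ones permute non-abelian chief factors. The main tool is a cancellation theorem for braid orbits in which only one conjugacy class has to occur often.

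In particular, we obtain the large composition factors of Hurwitz monodromy groups for arbitrary finite groups. We also answer a question of Etingof, Rowell, and Witherspoon on the braid group images coming from twisted quantum doubles.
\end{abstract}
\maketitle

\section*{Introduction}

An invertible solution of the Yang--Baxter equation on a vector space $V$ gives a representation of the braid group $B_n$ on $V^{\otimes n}$ for each $n$, and much of the interest in the equation comes from these representations. Drinfeld \cite{Dr} drew attention to the solutions that permute a basis. They are the bijections $r\colon X\times X\to X\times X$ with
\[(r\times{\rm id})({\rm id}\times r)(r\times{\rm id})=({\rm id}\times r)(r\times{\rm id})({\rm id}\times r).\]
Writing $r(x,y)=(\lambda_x(y),\rho_y(x))$, one calls $(X,r)$ left non-degenerate if all $\lambda_x$ are bijective. In this paper the word \emph{solution} always means a finite bijective left non-degenerate solution.

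The orbits of the groups $B_n$ on the sets $X^n$ form the structure monoid $M(X,r)$. For involutive solutions it was described by Gateva-Ivanova and Van den Bergh \cite{GVdB}; see also Etingof, Schedler, and Soloviev \cite{ESS}. Lu, Yan, and Zhu \cite{LYZ} and Soloviev \cite{So} showed that the action defined by any solution is isomorphic to the action defined by a rack. Jespers, Kubat, and Van Antwerpen \cite{JKV} used this rack to prove that the algebra of $M(X,r)$ is Noetherian and PI. They also showed that $M(X,r)$ has a cancellative ideal, although it is itself cancellative only in the involutive case.

Much less is known about the group induced on an orbit. For an involutive solution it is a quotient of $\Sym_n$. Beyond that case, Etingof, Rowell, and Witherspoon \cite{ERW} studied the solutions attached to the twisted quantum double of a finite group $G$. Answering a question of Drinfeld, they proved that the image of the pure braid group $P_n$ is a $p$-group if $G$ is. They asked whether the images of $B_n$ are essentially limited to symplectic groups and extensions of $p$-groups by $\Sym_n$, and how the image of $P_n$ is related to $G$ in general \cite[Section 5, Question 2]{ERW}.

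In geometric language this is the problem of finding the monodromy groups of Hurwitz spaces, and it has been treated for special groups. Allcock and Hall \cite{AH} solved it for transpositions in $\Sym_4$. Roberts and Venkatesh \cite{RV} gave a criterion for alternating or symmetric monodromy when $[G,G]$ is non-abelian and is the only minimal normal subgroup of $G$, and every conjugacy class that occurs does so many times. On the linear side, Jain \cite{Ja} proved a big monodromy theorem modulo $p$ when $G$ has trivial Schur multiplier and $p\nmid 2|G|$. See \cite{Ne,Ra} for cyclic covers and \cite{LLS} for characteristic zero.

We treat all solutions. Let $\Sigma=\langle\sigma_x\mid x\in X\rangle$ be the permutation group of the rack of $(X,r)$. A word $\omega\in X^n$ defines a homomorphism from the free group $F_n$ onto a subgroup $\Sigma_\omega$ of $\Sigma$, so $F_n$ acts on the chief factors of $\Sigma_\omega$. Let $\Omega\subseteq X^n$ be any $P_n$-invariant set, and consider the chief factors of the groups $\Sigma_\omega$, $\omega\in\Omega$, on which sufficiently many generators of $F_n$ act non-trivially. Our main result, Theorem \ref{thm:sol}, states that, apart from groups of order at most a constant $C(X)$, the composition factors of the image of $P_n$ in $\Sym(\Omega)$ are exactly the following:
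\begin{itemize}
\item one classical group for each abelian chief factor $M$, taken up to isomorphism and duality of $F_n$-modules;
\item one alternating group for each \emph{cell} of non-abelian chief factors.
\end{itemize}
The classical group acts on an explicit subquotient of $H^1(F_n,M)$, and a cell is specified by conjugacy classes and a lifting invariant. There is no hypothesis on $\Sigma$, on its Schur multiplier, on the characteristic of $M$, or on the orbits in $\Omega$. We do not determine the composition factors of bounded order, nor the extensions between the factors, and our constants are not explicit.

Section \ref{sec:1} fixes notation and states the results on finite groups that we use. In Section \ref{sec:2} we classify orbits under the sole assumption that one conjugacy class occurs often. This class need not generate the group, and the other entries are arbitrary in number and kind. The result is a relative form of the Conway--Parker theorem \cite{FV,Wo} and of the cancellation property in \cite[Section 2]{JKV}. The block moves and the stabilization argument in its proof come from the appendix of \cite{FV}. Related spaces of covers of punctured surfaces are studied in \cite{Bi,LL}.

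In Section \ref{sec:3} we apply this classification to several lifts of one homomorphism at once. The idea of deriving multiple transitivity from fibre powers is due to Dunfield and Thurston \cite{DT}, and it is the method of \cite{RV}; a Conway--Parker argument also underlies \cite{Ja}. It leads to classical groups in Section \ref{sec:4} and to alternating groups in Section \ref{sec:5}.

In Section \ref{sec:6} we show that these groups occur as composition factors, that they are independent of each other, and that there are no other large factors. This is done for the action of $P_n$ on any finite invariant quotient of $F_n$, with a constant that depends only on the orders of its chief factors. Section \ref{sec:7} contains the applications. For a twisted double of $G$ we find that classical groups of characteristic $p$ and unbounded dimension occur exactly when $G$ has no normal $p$-complement, and that alternating groups of unbounded degree occur exactly when $G$ is not solvable.

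\section{Preliminaries}\label{sec:1}

We write $a^g=g^{-1}ag$, and $a^N$ for the set of conjugates of $a$ under $N$. Let $(X,r)$ be a solution and put $\sigma_y(x)=\lambda_y(\rho_{\lambda_x^{-1}(y)}(x))$. The bijection
\[(x_1,\dotsc,x_n)\mapsto(x_1,\lambda_{x_1}(x_2),\dotsc,\lambda_{x_1}\dotsm\lambda_{x_{n-1}}(x_n))\]
of $X^n$ transforms the action of $r$ on two adjacent coordinates into that of the rack solution $(x,y)\mapsto(y,\sigma_y(x))$; see \cite{LYZ,So} and \cite[Section 2]{JKV}. We therefore assume that $r(x,y)=(y,\sigma_y(x))$. The group $\Sigma=\langle\sigma_x\mid x\in X\rangle$ will act on the right, so that $\sigma_{\sigma_y(x)}=\sigma_x^{\sigma_y}$.

Let $F$ be the free group on $t_1,\dotsc,t_n$, and put $t_\infty=t_1\dotsm t_n$. The generator $b_i$ of $B=B_n$ acts on $F$ by $t_i\mapsto t_{i+1}$ and $t_{i+1}\mapsto t_i^{t_{i+1}}$, fixing the other generators. We identify a homomorphism $\varphi\colon F\to E$ with the tuple of its \emph{entries} $\varphi(t_i)$, and we write $\varphi\beta=\varphi\circ\beta$ for $\beta\in B$. Thus $b_i$ replaces two adjacent entries $(a,a')$ by $(a',a^{a'})$. For $\omega=(x_1,\dotsc,x_n)\in X^n$ put $\ov\omega=(\sigma_{x_1},\dotsc,\sigma_{x_n})\in\Hom(F,\Sigma)$. The map $\omega\mapsto\ov\omega$ is $B$-equivariant. Let $P=P_n$ be the pure braid group. The following facts follow by induction on the length of a braid word.
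\begin{itemize}
\item[(H1)] A braid preserves the product of the entries and the subgroup that they generate.
\item[(H2)] Let $N$ be normal in $E$. If two tuples are entrywise $N$-conjugate, then so are their images under a braid.
\item[(H3)] For $\beta\in P$ there are $\ell_1,\dotsc,\ell_n\in F$ such that, for all $\varphi$ and $\omega$, the $i$th entry of $\varphi\beta$ is $\varphi(t_i)^{\varphi(\ell_i)}$ and the $i$th entry of $\omega\beta$ is $x_i^{\ov\omega(\ell_i)}$.
\end{itemize}
Since $P$ is normal in $B$, a statement about the action of $P$ on $F$ may be transported by any braid. This permutes the entries up to conjugacy, and we call it \emph{reordering the strands}.

For a normal subgroup $T$ of $F$, let $P[T]$ be the stabilizer in $P$ of the homomorphism $F\to F/T$. Then $P[T\cap T']=P[T]\cap P[T']$. If $T$ is $P$-invariant, $P[T]$ is the kernel of $P\to\Aut(F/T)$.

We write $\Gamma'\le_C\Gamma$ if there is a finite chain of subgroups from $\Gamma'$ to $\Gamma$, each of index at most $C$ in the next. Given a finite non-abelian simple group $S$ and a homomorphism $\pi\colon\Gamma\to\Aut(S)$, we say that a subgroup $\Gamma'$ \emph{covers} $S$ if $\pi(\Gamma')\supseteq S$.

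\begin{lem}\label{lem:small}
\begin{enumerate}
\item The relation $\le_C$ is transitive. It is preserved by homomorphisms and by intersecting both sides with a subgroup. A finite intersection of subgroups $\Gamma_i\le_C\Gamma$ is $\le_C\Gamma$.
\item If $\Gamma$ is finite and $\Gamma'\le_C\Gamma$, then the two groups have the same composition factors of order greater than $C!$, with the same multiplicities.
\item If $\Gamma$ covers $S$, $\Gamma'\le_C\Gamma$ and $|S|>C!$, then $\Gamma'$ covers $S$.
\item Let $\Gamma$ cover $S$. A normal subgroup of $\Gamma$ either covers $S$ or lies in $\Ker\pi$. If finitely many normal subgroups cover $S$, then so does their intersection.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is clear. Parts (2) and (3) hold because a subgroup of index at most $C$ contains a normal subgroup of index at most $C!$. For (4), note that $S$ is the only minimal normal subgroup of $\pi(\Gamma)$, that $[N,N']\subseteq N\cap N'$ for normal subgroups $N,N'$, and that $S$ is perfect.
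\end{proof}

The classification of finite simple groups enters through the fact that a finite $6$-transitive group is alternating or symmetric \cite[Section 7.3]{DM}. We need two further results. The first is the part of Theorems I and IV of \cite{CK}, as corrected in \cite{Ka}, that concerns large dimensions. A vector is called singular if it is isotropic or, in the case of a quadratic form, if the form vanishes on it.

\begin{thm}[Cameron--Kantor]\label{thm:CK}
Let $V$ be a vector space of finite dimension greater than $13$ over a finite field $k$, and let $\Gamma\le\GL(V)$.
\begin{enumerate}
\item If $\Gamma$ is $2$-transitive on one-dimensional subspaces, then $\Gamma\supseteq\SL(V)$.
\item Suppose that $\Gamma$ preserves a non-degenerate alternating, hermitian or quadratic form, and is transitive on ordered pairs of non-orthogonal singular one-dimensional subspaces. Then $\Gamma$ contains $\Sp(V)$, $\SU(V)$ or $\Omega(V)$, respectively, or $\Gamma$ normalizes a quadratic extension field of $k$ in $\End_k(V)$.
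\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 5.2A]{DM}}]\label{thm:DM}
Let $a\ge1$ and let $\Lambda$ be a finite set that is sufficiently large in terms of $a$. A subgroup of $\Alt(\Lambda)$ of index less than $\binom{|\Lambda|}{a}$ preserves a subset $\Delta$ with $|\Delta|<a$ and contains $\Alt(\Lambda\setminus\Delta)$.
\end{thm}

\section{The structure monoid of a frequent conjugacy class}\label{sec:2}

Fix $m\le n$. Let $\Pi\le B$ consist of the braids that fix the positions $m+1,\dotsc,n$ and become trivial when the first $m$ strands are deleted. The subgroup $\Pi\cap P$ is normal in $P$, and it is normal of index $m!$ in $\Pi$.

\begin{lem}\label{lem:block}
Consider a tuple in an arbitrary group, and suppose that some consecutive entries among the first $m$ have central product. Let $g$ lie in the subgroup generated by the remaining entries. Then some braid in $\Pi\cap P$ conjugates the chosen entries by $g$ and leaves the remaining ones unchanged.
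\end{lem}
\begin{proof}
The chosen strands can together cross an adjacent strand, with entry $a$, in two ways. One way conjugates them by $a^{\pm1}$ and keeps $a$. The other keeps them and conjugates $a$ by a central element, so it keeps $a$ as well. Hence we can carry them unchanged to any remaining entry $a$, take them once around it in either direction, and carry them back. This conjugates them by $a$ or $a^{-1}$. Now repeat.
\end{proof}

If $x$ has order $e$, a \emph{block} of $x$ is a sequence of $e$ consecutive entries equal to $x$. The moves $(a,x)\mapsto(x,a^x)$ bring any chosen occurrences of $x$ to the front of a tuple without changing them.

\begin{lem}\label{lem:many}
Let $\varphi\colon F\to E$ be a surjection onto a finite group and let $N$ be normal in $E$. Suppose that $s$ entries of $\varphi$ do not centralize $N$. Then there are at least $2^{s/|E|^2-2}$ homomorphisms $\varphi\beta$, with $\beta\in P$, that are entrywise $N$-conjugate to $\varphi$ and have pairwise different kernels.
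\end{lem}
\begin{proof}
Some $x$ not centralizing $N$ occurs at least $s/|E|$ times. By (H2) we may reorder the strands so that $\varphi$ begins with at least $s/|E|^2-2$ blocks of $x$, followed by one more $x$. The entries outside these blocks generate $E$. Choose $\nu\in N$ with $x^\nu\ne x$. By Lemma \ref{lem:block}, with $m=n$, any subset of the blocks can be conjugated by $\nu$. If two of the resulting surjections have the same kernel, they differ by an automorphism of $E$ that fixes a generating set. So they are equal.
\end{proof}

Let $E$ be a finite group, let $c$ be a conjugacy class of elements of order $e>1$, and put $N=\langle c\rangle$. Fix $y_{m+1},\dotsc,y_n\in E$ that generate $E$ together with $c$, and put
\[\mc T=c^m\times y_{m+1}^N\times\dotsb\times y_n^N.\]
We shall classify the $\Pi$-orbits of generating tuples in $\mc T$. Consider the following quotient of the structure monoid of the rack $c$:
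\[A=\big\langle [x],\ x\in c\ \big|\ [x][x']=[x'][x^{x'}],\ [x]^e=[x']^e\text{ for all }x,x'\in c\big\rangle.\]
It is graded by length, and $\zeta=[x]^e$ is central. Every element of length greater than $(e-1)|c|$ is divisible by $\zeta$, because some letter occurs $e$ times. So multiplication by $\zeta$ maps the finite set $A_l$ of elements of length $l$ onto $A_{l+e}$ for large $l$. It is therefore bijective for all $l\ge l_0$, for some $l_0$. It follows that $U=A\langle\zeta\rangle^{-1}$ is a group with the same presentation as $A$, that its subgroup of degree zero is finite, and that
\begin{equation}\label{eq:cancel}
A_l\to U\text{ is injective for }l\ge l_0.
\end{equation}

The group $E$ acts on $U$ by $[x]^g=[x^g]$. The homomorphism $\partial\colon U\to N$, $[x]\mapsto x$, satisfies $u^{\partial v}=v^{-1}uv$, so $\Ker\partial$ is central in $U$. Let $\wt W$ be the semidirect product of $U$ with the free group on $\eta_{m+1},\dotsc,\eta_n$, where $\eta_i$ acts as $y_i$. Then $\zeta$ is central in $\wt W$, and $\partial$ extends to $\wt W\to E$ by $\eta_i\mapsto y_i$. Put
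\[D_i=\{u^{-1}\eta_iu\eta_i^{-1}:u\in U,\ \partial u\text{ commutes with }y_i\}\subseteq\Ker\partial\cap U.\]
From now on $\Ker\partial$ means the kernel in $U$. Since it is central in $U$, the displayed commutator depends multiplicatively on $u$, so $D_i$ is a subgroup. Taking $u\in\Ker\partial$ we see that $\eta_i$ acts trivially on $\Ker\partial/D_i$. Thus $D=D_{m+1}\dotsm D_n$ is normal in $\wt W$, and $\Ker\partial/D$ is central in
\[W=\wt W/D.\]
As $\eta_{m+1},\dotsc,\eta_i$ act trivially on $\Ker\partial/D_{m+1}\dotsm D_i$, induction on $i$ gives
\begin{equation}\label{eq:coset}
(D_{m+1}\eta_{m+1})\dotsm(D_n\eta_n)=D\,\eta_{m+1}\dotsm\eta_n.
\end{equation}

A \emph{representative} of $\tau\in\mc T$ is a tuple $([x_1],\dotsc,[x_m],\eta_{m+1}^{u_{m+1}},\dotsc,\eta_n^{u_n})$ in $\wt W$, with $u_i\in U$, that maps to $\tau$. Two representatives of $\tau$ agree modulo $D$. Let $\inv(\tau)\in W$ be the product of the entries of a representative. A braid in $\Pi$ sends $t_i$, for $i>m$, to its conjugate by an element of the normal closure of $t_1,\dotsc,t_m$. Hence $\Pi$ acts on $\mc T$ and sends representatives to representatives. By (H1) it preserves $\inv$.

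\begin{thm}\label{thm:CP}
There is $m_0$, depending only on $|E|$, such that for $m\ge m_0$ two tuples in $\mc T$ that generate $E$ lie in the same $\Pi$-orbit if and only if they have the same invariant in $W$.
\end{thm}
\begin{proof}
We first describe two operations on a representative of a generating tuple.

(a) If $m>be|c|$, then some $x\in c$ occurs at least $be+1$ times among the first $m$ entries. Bring these to the front. The entries outside the first $b$ blocks still generate $E$, and $\zeta$ is central in $\wt W$. By Lemma \ref{lem:block}, applied in $\wt W$, we can make the tuple begin with blocks of any $b$ prescribed elements of $c$. The last $n-m$ entries of the representative do not change.

(b) Let $i>m$. By (a) we can place any $[x]$ in position $m$. Move it to the right by the moves $(a,a')\mapsto(a',a^{a'})$ until it is next to the $i$th entry. Take it once around this entry in either direction, and move it back by the inverse braid. As $x$ is arbitrary, this conjugates the $i$th entry by any prescribed $[x']^{\pm1}$, and it leaves the other entries in positions greater than $m$ unchanged. Repeating this, we can give $u_{m+1},\dotsc,u_n$ arbitrary values.

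Let $\tau,\tau'$ be generating tuples with the same invariant. Write $y=(y_{m+1},\dotsc,y_n)$ and $\eta=(\eta_{m+1},\dotsc,\eta_n)$. For a word $w$ in $c$, let $[w]$ be its value in $U$. By (b) we may assume that $\tau=(w,y)$ and $\tau'=(w',y)$. Then $[w']\in[w]D$. By \eqref{eq:coset}, some representative of $\tau$ has product $[w']\eta_{m+1}\dotsm\eta_n$. Applying (b) to this representative, we make its last entries equal to $\eta$ again. So we may assume that $[w]=[w']$ in $U$.

Let $w_0$ be a word consisting of one block of each element of $c$. Operation (a) changes neither the product nor $\eta$, and hence does not change $[w]$. So we may also assume that $w=w_0w_1$ and $w'=w_0w_1'$. If $m$ is large, \eqref{eq:cancel} shows that $w_1$ and $w_1'$ are equal in $A$. A defining relation of the first kind is realized by some $b_i^{\pm1}$ with $i<m$. One of the second kind is realized by Lemma \ref{lem:block}, since $w_0$ and $y$ generate $E$. Hence $\tau'\in\tau\Pi$.
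\end{proof}

\section{Lifts through a chief factor}\label{sec:3}

Let $\psi\colon F\to H$ be a surjection onto a finite group, with entries $h_i$. Let $H$ act on a finite group $M\ne1$ that has no proper non-trivial $H$-invariant normal subgroup. Then $M$ is elementary abelian or perfect. The \emph{support} $s$ of $M$ is the number of $i\le n$ for which $h_i$ acts non-trivially on $M$.

In Sections \ref{sec:3}--\ref{sec:5}, \emph{bounded} means bounded in terms of $|H|$ and $|M|$, and we assume that $s$ is sufficiently large in terms of these two numbers. No bound depends on $n$. After reordering the strands, the first $m\ge s/|H|$ entries lie in one conjugacy class $c_0$ of $H$ that acts non-trivially on $M$. Let $\Pi_\psi$ be the stabilizer of $\psi$ in $\Pi$.

A \emph{lift} is a homomorphism $z\colon F\to M\rtimes H$ with $z(t_i)\in h_i^M$ for all $i$. The set $Z$ of lifts has $\prod_i|h_i^M|\ge2^s$ elements. By (H2) it is preserved by every braid that fixes $\psi$. A $j$-tuple of lifts is a homomorphism $F\to M^j\rtimes H$, and we call it \emph{generic} if this homomorphism is onto. We only need $j\le6$.

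Let $c_j$ be the conjugacy class of $M^j\rtimes H$ containing $c_0$. The subgroup generated by $c_j$ contains $M^j$, since $[M,\langle c_0\rangle]=M$. Let $W_j$ be the group $W$ of Section \ref{sec:2} for $E=M^j\rtimes H$, $c=c_j$ and $y_i=h_i$. An $H$-equivariant homomorphism $M^j\to M^{j'}$ induces a homomorphism $W_j\to W_{j'}$. This construction is functorial and compatible with $\inv$. In particular,
\[W_j=L_j\rtimes W_0,\qquad\text{where }L_j=\Ker(W_j\to W_0).\]
The group $L_j$ has bounded order, because it lies in the degree zero part of $U/D$. For a $j$-tuple $z$ of lifts define
\[I(z)=\inv(z)\inv(\psi)^{-1}\in L_j.\]
This invariant is functorial too. Let $L^{(1)},\dotsc,L^{(j)}\le L_j$ be the copies of $L_1$ given by the coordinates of $M^j$.

\begin{lem}\label{lem:L}
The map $\partial\colon L_j\to M^j$ is onto, and its kernel is central. The group $L_j$ is generated by $L^{(1)},\dotsc,L^{(j)}$. For $a\ne b$, the commutator map $L^{(a)}\times L^{(b)}\to L_j$ has central values and comes from a bimultiplicative map on $M\times M$. If $M$ is non-abelian, the projections give an isomorphism $L_j\cong L_1^j$.
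\end{lem}
\begin{proof}
Given $\mu\in M^j$, take $u\in U$ with $\partial u=\mu$ and divide it by its projection to $W_0$. This proves surjectivity. The kernel lies in $\Ker\partial/D$, so it is central. The subgroup $L'$ generated by the $L^{(a)}$ is normalized by $W_0$ and maps onto $M^j$. Every element of $c_j$ has the form $x^\mu$ with $x\in c_0$ and $\mu\in M^j$. Hence $L'W_0$ contains all generators of $W_j$, and $L'=L_j$. Commutators between different copies map trivially to $M^j$, which gives the third assertion. If $M$ is perfect, a bimultiplicative map from $M\times M$ to an abelian group is trivial, so the copies commute.
\end{proof}

\begin{prop}\label{prop:orbits}
Two generic $j$-tuples of lifts lie in the same $\Pi_\psi$-orbit if and only if they have the same invariant $I$. There are exactly $|L_1|$ orbits of generic lifts. Each has at least $\delta|Z|$ elements, where $\delta>0$ depends only on $|H|$ and $|M|$.
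\end{prop}
\begin{proof}
A braid that takes one tuple of lifts to another fixes $\psi$. So the first assertion follows from Theorem \ref{thm:CP}.

The set of elements $[x^\mu][x]^{-1}$, with $x\in c_0$ and $\mu\in M$, is invariant under conjugation by $W_0$ and generates $W_1$ together with $W_0$. Hence it generates $L_1$. Every element of $L_1$ is then a product of at most $|L_1|$ of its members.

Let $w_0$ consist of one block of each element of $c_0$. By operation (a), we may assume that $\psi$ begins with $|L_1|+|M|$ copies of $w_0$. Lift the last $|M|$ copies so that every element of $c_1$ appears, and lift all later entries arbitrarily. The resulting lift is generic, however the first $|L_1|$ copies are lifted. Replacing the first letter $x$ of a block by $x^\mu$ changes its product from $\zeta$ to $[x^\mu][x]^{-1}\zeta$. So the first $|L_1|$ copies can be lifted in such a way that $I$ takes any prescribed value. Only boundedly many entries were restricted, and the result follows.
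\end{proof}

\section{Abelian chief factors and classical groups}\label{sec:4}

In this section $M$ is an irreducible $\mb F_pH$-module. Put $T=\Ker\psi$, $k=\End_H(M)$ and $M^*=\Hom_k(M,k)$. The trace $\Tr\colon k\to\mb F_p$ identifies $k$-duals with $\mb F_p$-duals. Isomorphisms of modules are understood over $\mb F_p$.

The homomorphisms $F\to M\rtimes H$ over $\psi$ form the $k$-space $Z^1(F,M)$ of cocycles. The lifts form the subspace $Z$ defined by $z(t_i)\in[M,h_i]$ for all $i$. A cocycle gives a surjection exactly when it does not vanish on $T$. By (H3), for any value of $s$,
\begin{equation}\label{eq:quot}
P[T]\text{ preserves each summand of }Z^1(F,M)/Z=\bigoplus_{i=1}^nM/[M,h_i].
\end{equation}
Let $Z_0=\{z\in Z:z(t_\infty)=0\}$. Its image $\wt V(M)$ in $H^1(F,M)$ is the parabolic cohomology of $M$ on the sphere with $n+1$ punctures. Evaluation at $t_\infty$ maps $Z$ onto $M$, and $M^H=0$. Hence
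\[\dim_k\wt V(M)=\sum_{i=1}^n\dim_k[M,h_i]+\dim_k[M,\psi(t_\infty)]-2\dim_kM.\]
By Poincar\'e duality the cup product is a perfect pairing $\wt V(M)\times\wt V(M^*)\to k$. It is graded commutative and invariant under the braids that fix $\psi$; see, for example, \cite{DW}.

Let $Y(M)\subseteq\wt V(M)$ consist of the classes of cocycles that vanish on $T$. It has bounded order. Define
\[V=V(M,T)=Y(M^*)^\perp/\big(Y(M^*)^\perp\cap Y(M)\big).\]
Then $V(M^*,T)$ is dual to $V$, and $\dim Z-\dim V$ is bounded. If $p\nmid|H|$, then $V=\wt V(M)$. Let $Z_1$ be the preimage of $Y(M^*)^\perp$ in $Z_0$. Elements of $Z_1$ with $k$-independent images in $V$ form a generic tuple, since no non-trivial $k$-linear combination of them vanishes on $T$.

If $M\cong M^*$, then by Schur's lemma $M$ has an invariant non-degenerate form over $k$ that is hermitian, symmetric or skew-symmetric. The cup product then gives an invariant non-degenerate form $\langle\ ,\ \rangle$ on $V$. After scaling, it is hermitian, skew-symmetric or symmetric, respectively.

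\begin{lem}\label{lem:irr}
Let $\Pi'\le\Pi_\psi$ have index at most $2$. Then $V$ is an irreducible $\mb F_p\Pi'$-module. For $M'\in\{M,M^*\}$, every $\mb F_p\Pi'$-homomorphism $V\to V(M',T)$ is induced by an $H$-homomorphism $M\to M'$.
\end{lem}
\begin{proof}
The preimage in $Z_1$ of a non-zero submodule of $V$ contains a generic lift. By Proposition \ref{prop:orbits} it has at least $\delta|Z|/2$ elements. So every non-zero submodule of $V$ has bounded index, and the same holds in $V(M^*,T)$. The annihilator of a proper non-zero submodule would then have both bounded order and bounded index. This is impossible for large $s$.

Let $f\colon V\to V(M',T)$ be a non-zero homomorphism and let $0\ne v\in V$. Choose cocycles $z$ and $z'$ representing $v$ and $f(v)$. Both are generic. Suppose that $(z,z')$ maps $F$ onto $(M\oplus M')\rtimes H$. Apply Proposition \ref{prop:orbits} to the surjection $z\colon F\to M\rtimes H$ and the module $M'$. It shows that the orbit of $z'$ under the stabilizer of $z$ in $\Pi'$ has at least $\delta'2^s$ elements, with $1/\delta'$ bounded. But all these cocycles represent $f(v)$, which has boundedly many representatives. This is a contradiction.

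So $(z,z')$ maps $T$ onto a proper submodule of $M\oplus M'$ that projects onto both summands. This submodule is the graph of an isomorphism $\theta\colon M\to M'$. Then $z'-\theta z$ vanishes on $T$, so $f$ agrees at $v$ with the map induced by $\theta$. By irreducibility the two maps are equal.
\end{proof}

\begin{thm}\label{thm:ab}
The group induced by $P[T]$ on $V$ has a normal subgroup of bounded index equal to
\begin{itemize}
\item $\SL(V)$, if $M\not\cong M^*$;
\item $\SU(V)$, if the form on $M$ is hermitian;
\item $\Sp(V)$, if $p$ is odd and the form on $M$ is symmetric;
\item $\Omega(V)$, if $p$ is odd and the form on $M$ is skew-symmetric;
\item $\Sp(V)$ or $\Omega(V)$, if $p=2$ and the form on $M$ is bilinear.
\end{itemize}
Let $S(M,T)$ be the simple quotient of this classical group. The group induced by $P[T]$ on $Z^1(F,M)$ has $S(M,T)$ as a composition factor once, and its other composition factors have bounded order.
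\end{thm}
\begin{proof}
First we show that $I$ is quadratic on $Z_0$. Put $J=\Ker(L_1\to M)$ and $J_{12}=[L^{(1)},L^{(2)}]\le L_2$, and write these groups additively. By Lemma \ref{lem:L}, $J_{12}$ is an elementary abelian $p$-group and is the kernel of $L_2\to L_1\times L_1$. For $z\in Z$ we have $\partial I(z)=z(t_\infty)$, so $I(Z_0)\subseteq J$. Hence for $z,z'\in Z_0$ there is a unique decomposition
\begin{equation}\label{eq:pair}
I(z,z')=I(z)^{(1)}+I(z')^{(2)}+I_{12}(z,z'),\qquad I_{12}(z,z')\in J_{12}.
\end{equation}
In the same way $I(z_1,z_2,z_3)$ is the sum of the images in $L_3$ of the three elements $I(z_a)$ and the three elements $I_{12}(z_a,z_b)$, $a<b$. This is seen by projecting onto pairs of coordinates. Applying the homomorphism $(\mu_1,\mu_2,\mu_3)\mapsto(\mu_1+\mu_2,\mu_3)$, we obtain
\[I_{12}(z_1+z_2,z_3)=I_{12}(z_1,z_3)+I_{12}(z_2,z_3).\]
Similarly $I_{12}$ is additive in the second variable. The sum map $M^2\to M$ induces a homomorphism $\gamma\colon J_{12}\to J$, and \eqref{eq:pair} gives
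\begin{equation}\label{eq:quad}
I(z+z')=I(z)+I(z')+\gamma I_{12}(z,z').
\end{equation}

Next we identify $I$ and $I_{12}$. Here invariance refers to $\Pi_\psi$. The module $Z_1$ has $V$ as a composition factor once, and the product of the orders of its other composition factors is bounded. So it has a unique smallest invariant $\mb F_p$-subspace $Z_2$ that maps onto $V$. By uniqueness $Z_2$ is a $k$-subspace. It has no non-zero quotient module of bounded order, whereas $Z_3=\Ker(Z_2\to V)$ has bounded order. Consequently, every invariant additive map from $Z_2$ to a group of bounded order is zero. Also, every invariant $\mb F_p$-bilinear form on $Z_2$ factors through $V$, because it defines equivariant maps $Z_2\to\Hom(Z_3,\mb F_p)$.

By Lemma \ref{lem:irr}, such a form is zero if $M\not\cong M^*$. Otherwise there are $|k|$ such forms, and they are the forms $\Tr(\lambda\langle\ ,\ \rangle)$ with $\lambda\in k$. So on $Z_2$ the value $I_{12}(z,z')$ is zero in the first case and depends only on $\langle z,z'\rangle$ in the second.

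Let $\mc Q$ be the group of invariant functions $q\colon Z_2\to\mb F_p$ whose polarization $q(z+z')-q(z)-q(z')$ is biadditive. Such a function is determined by its polarization. By \eqref{eq:quad}, $I$ is additive modulo $\gamma(J_{12})$, so $I(Z_2)\subseteq\gamma(J_{12})$. The coordinates of $I$ in this $\mb F_p$-space belong to $\mc Q$.

If $M\not\cong M^*$, then $\mc Q=0$, and $I(z,z')$ is trivial on $Z_2\times Z_2$. By Proposition \ref{prop:orbits}, $\Pi_\psi$ is transitive on pairs of independent vectors of $V$. Theorem \ref{thm:CK}(1) shows that its image contains $\SL(V)$.

Let $M\cong M^*$. We claim that $V$ has an invariant alternating, hermitian or quadratic form, with associated form a multiple of $\langle\ ,\ \rangle$, for which every singular vector has a preimage $z\in Z_2$ with $I(z)=0$. Let $q\in\mc Q$ have polarization $\Tr(\lambda\langle\ ,\ \rangle)$.
\begin{itemize}
\item If $p$ is odd, then $q(z)=\frac12\Tr(\lambda\langle z,z\rangle)$, and the claim holds for $\langle\ ,\ \rangle$.
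\item If $p=2$ and the form is hermitian, then symmetry of the polarization forces $\lambda$ to lie in the subfield $k_0$ of index two. Thus $q(z)=\Tr_{k_0/\mb F_2}(\lambda\langle z,z\rangle)$, and again the claim holds for $\langle\ ,\ \rangle$.
\item Let $p=2$ and let the form be bilinear. It is alternating, since $z\mapsto\langle z,z\rangle$ is additive and invariant. If $\mc Q=0$, the claim is clear. Otherwise, rescaling the argument shows that for each $\lambda\in k$ there is a unique $q_\lambda\in\mc Q$ with polarization $\Tr(\lambda\langle\ ,\ \rangle)$. By uniqueness $q_\lambda$ is additive in $\lambda$, and $q_\lambda(\mu z)=q_{\lambda\mu^2}(z)$. So $q_\lambda=\Tr(\lambda Q)$ for an invariant quadratic form $Q\colon Z_2\to k$. If $Q(Z_3)=0$, then $Q$ descends to $V$ and the claim holds for $Q$. If not, then $Q(Z_3)=k$. Every vector of $V$ then has a preimage on which $Q$ vanishes, and the claim holds for the alternating form.
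\end{itemize}
By the claim, \eqref{eq:pair} and Proposition \ref{prop:orbits}, $\Pi_\psi$ is transitive on pairs of singular vectors $v,v'$ with $\langle v,v'\rangle=1$. If its image normalized a quadratic extension of $k$ in $\End_k(V)$, then a subgroup of index at most two would centralize this extension, contrary to Lemma \ref{lem:irr}. So by Theorem \ref{thm:CK}(2) its image contains the classical group.

It remains to pass to $P[T]$. The normal subgroup $\Pi_\psi\cap P$ has index at most $m!$ in $\Pi_\psi$. For large $s$ we have $|S(M,T)|\ge2^{(\dim V)^2/4}>m!$. So the image of $\Pi_\psi\cap P$ contains the classical group, as the last term of its derived series. Since $\Pi_\psi\cap P$ is normal in $P[T]$, the group $P[T]$ normalizes the classical group. It is $k$-linear and preserves $\langle\ ,\ \rangle$ when this form exists. In the orthogonal case in characteristic two it also preserves $Q$, which is the only $\Omega(V)$-invariant quadratic form with the given polarization. Hence the index is bounded. The last assertion follows from \eqref{eq:quot}, because $\dim Z-\dim V$ is bounded.
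\end{proof}

The next result shows that a larger quotient of $F$ gives the same classical group unless it contains a copy of $M$ or $M^*$. Let $T_0=C_F(M)\supseteq T$ be the kernel of the action of $F$ on $M$.

\begin{prop}\label{prop:persist}
Suppose that neither $M$ nor $M^*$ is isomorphic, as an $F$-module, to a chief factor of $F/T$. Then $V(M,T)=V(M,T_0)$, and Theorem \ref{thm:ab} gives the same classical group for $T$ and $T_0$.
\end{prop}
\begin{proof}
A cocycle that vanishes on $T$ but not on $T_0$ maps $T_0/T$ equivariantly onto its module. So $Y(M)$ and $Y(M^*)$ are the same for $T$ and $T_0$. Hence so are $V$ and its form.

As $P[T]\le P[T_0]$, the only case to exclude is that $p=2$, that $P[T_0]$ induces $\Sp(V)$, and that $P[T]$ preserves a quadratic form $Q$ with polarization $\langle\ ,\ \rangle$. Choose $\beta\in P[T_0]$ not preserving $Q$. The conjugate $P[\beta T]$ of $P[T]$ preserves a quadratic form $Q'\ne Q$ with the same polarization. So $P[T\cap\beta T]$ preserves the non-zero additive map $Q-Q'$. But $T\cap\beta T$ has index at most $|H|^2$ and satisfies the hypothesis of the proposition. Thus $P[T\cap\beta T]$ induces a classical group on the same space $V$, a contradiction.
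\end{proof}

\section{Non-abelian chief factors and alternating groups}\label{sec:5}

A finite non-abelian chief factor of $F$ is determined, up to $F$-isomorphism, by its centralizer $K$. The group $H=F/K$ has a unique minimal normal subgroup $M=K^+/K$, which is isomorphic to the chief factor. Let $\psi\colon F\to H$ be the natural map. The support $s$ is the number of $i\le n$ with $t_i\notin K$. Since $M$ is perfect, normal subgroups $T,T'$ of $F$ satisfy
\begin{equation}\label{eq:prime}
[T,T']\subseteq K\ \Longrightarrow\ T\subseteq K\text{ or }T'\subseteq K.
\end{equation}
The \emph{family} $\mc F$ of $K$ is the set of kernels of the surjections $F\to H$ that are entrywise $M$-conjugate to $\psi$. Different families are disjoint, and the members of a family have the same $K^+$ and the same support. Let $P_{\mc F}$ consist of the $\beta\in P$ for which $\psi\beta$ is entrywise $M$-conjugate to $\psi$. By (H2) this is a subgroup that acts on $\mc F$ and does not depend on the choice of $K\in\mc F$. By (H3), $P[K^+]$ acts separately on each of the $n$ sets of $M$-classes lying above an entry of $F\to H/M$. Therefore
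\begin{equation}\label{eq:family}
P[K]\le P_{\mc F}\le_{|M|}P[K^+].
\end{equation}

Join two members of $\mc F$ if they are moved by a common $3$-cycle in the permutation group induced by $P_{\mc F}$. The connected components are the \emph{cells} of $\mc F$. They are permuted by $P_{\mc F}$, and the $3$-cycles generate the product of their alternating groups.

\begin{thm}\label{thm:nonab}
The family $\mc F$ has boundedly many cells. Every cell $\Lambda$ satisfies
\[\delta'\prod_{i=1}^n|h_i^M|\le|\Lambda|\le\prod_{i=1}^n|h_i^M|,\]
where $\delta'>0$ depends only on $|H|$.
\end{thm}
\begin{proof}
Compose a lift with the homomorphism $M\rtimes H\to H$, $(\mu,h)\mapsto\mu h$. This identifies $Z$ with the set of homomorphisms $\varphi\colon F\to H$ that are entrywise $M$-conjugate to $\psi$. The lift is generic exactly when $\varphi(K)=M$, that is, when $\varphi$ is onto and $\Ker\varphi\ne K$. Let $\varphi_1,\dotsc,\varphi_j$ be generic, with different kernels $K_1,\dotsc,K_j$. By \eqref{eq:prime}, $\varphi_a$ maps $K\cap\bigcap_{b\ne a}K_b$ onto $M$. So the $j$-tuple is generic.

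By Proposition \ref{prop:orbits}, $\Pi_\psi$ has at most $|L_1|$ orbits on $\mc F\setminus\{K\}$, and each has at least $\delta|Z|/|\Aut(H)|$ elements. Take two $j$-tuples of distinct members of $\mc F\setminus\{K\}$, where $j\le6$, whose corresponding terms lie in the same orbits. We can represent corresponding terms by lifts with equal invariants. As $L_j\cong L_1^j$, the two tuples lie in the same orbit.

Hence $\Pi_\psi$ is $6$-transitive on each orbit $O$, and it is transitive on $O\times O'$ for different orbits $O,O'$. The last term of the derived series of the induced group is therefore a subdirect product of the groups $\Alt(O)$. If it were a proper subgroup of their product, its projection to some two factors would be the graph of an isomorphism. It would then have two orbits of different sizes on $O\times O'$, which is impossible for a normal subgroup of a transitive group. So $\Pi_\psi$ induces at least $\prod_O\Alt(O)$.

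Since $|\Alt(O)|>m!$, the normal subgroup $\Pi_\psi\cap P\le P_{\mc F}$ also induces this product. Thus every orbit $O$ lies in a cell. The same argument with another member of $\mc F$ in place of $K$ shows that the cell of $K$ is large as well.
\end{proof}

\begin{rem}
The sets $\Lambda\setminus\{K\}$ are exactly the orbits of $\Pi_\psi$ on $\mc F\setminus\{K\}$. Indeed, $P[K]$ has bounded index in the stabilizer of $K$, so it induces $\Alt(\Lambda\setminus\{K\})$. Its normal subgroup $\Pi_\psi\cap P$ induces a $3$-cycle on this set, and hence all of this alternating group. So two members of $\mc F\setminus\{K\}$ lie in the same cell exactly when they are kernels of lifts with the same invariant $I$.
\end{rem}

Let $P_\Lambda$ be the stabilizer of a cell $\Lambda$ in $P_{\mc F}$. It has bounded index in $P_{\mc F}$. For a normal subgroup $T$ of $F$ put $\Lambda_T=\{K'\in\Lambda:T\subseteq K'\}$.

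\begin{prop}\label{prop:persist2}
Let $T\subseteq K^+$ be a normal subgroup of finite index in $F$, and let $s$ be large also in terms of $|F/T|$. Then $P_\Lambda\cap P[T]$ fixes $\Lambda_T$ pointwise and induces at least $\Alt(\Lambda\setminus\Lambda_T)$ on $\Lambda$.
\end{prop}
\begin{proof}
The first assertion is clear. In this proof bounds may also depend on $|F/T|$. Reorder the strands so that $t_i\in K$ exactly for $i>s$. On tuples whose last $n-s$ entries are trivial, a pure braid acts in the same way as the braid in $P_s\le P$ obtained by deleting the last $n-s$ strands. So $P_\Lambda\cap P_s$ induces at least $\Alt(\Lambda)$. The orbit of $F\to F/T$ under $P_s$ has at most $|F/T|^s$ elements. Hence the even permutations induced by $P_\Lambda\cap P[T]$ form a subgroup $\Gamma$ of index at most $|F/T|^s$ in $\Alt(\Lambda)$.

Since $|\Lambda|\ge\delta'2^s$, Theorem \ref{thm:DM} gives a $\Gamma$-invariant set $\Delta$ of bounded size with $\Gamma\supseteq\Alt(\Lambda\setminus\Delta)$. Let $K'\in\Lambda\setminus\Lambda_T$. Apply Lemma \ref{lem:many} to $E=F/(T\cap K')$ and $N=T/(T\cap K')\cong K^+/K'$. It shows that the size of the orbit of $K'$ under $P_{\mc F}\cap P[T]$ tends to infinity with $s$. The same then holds for its $\Gamma$-orbit, so $K'\notin\Delta$. Thus $\Delta\subseteq\Lambda_T$.
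\end{proof}

\section{Composition factors of congruence quotients}\label{sec:6}

Fix $d\ge2$. All constants in this section depend only on $d$. For a constant $s_0$, chosen below, a \emph{type} $\iota$ is one of the following.
\begin{itemize}
\item A set $\{M,M^*\}$ of isomorphism classes of irreducible $F$-modules of order at most $d$ and support $s(\iota)\ge s_0$. We put $T_\iota=C_F(M)$, $P_\iota=P[T_\iota]$ and $S_\iota=S(M,T_\iota)$.
\item A cell $\Lambda$ of centralizers $K$ of non-abelian chief factors of order at most $d$ and support $s(\iota)\ge s_0$. We put $T_\iota=K^+$, $P_\iota=P_\Lambda$ and $S_\iota=\Alt(\Lambda)$.
\end{itemize}
In both cases $|F/T_\iota|\le d!$, and there is a natural homomorphism $\pi_\iota\colon P_\iota\to\Aut(S_\iota)$. In the first case its kernel consists of the braids that act as scalars on $V(M,T_\iota)$. By duality, it does not matter whether $M$ or $M^*$ is used.

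A normal subgroup $T$ of finite index in $F$ \emph{avoids} $\{M,M^*\}$ if neither module is a chief factor of $F/T$. It \emph{avoids} $\Lambda$ if $\Lambda_T$ is empty. The subgroup $T_\iota$ avoids $\iota$. This is clear for a cell, and for a module it holds because an abelian chief factor $N'/N$ is centralized by $N'$.

By Sections \ref{sec:4} and \ref{sec:5}, there is $C_1$ such that the following hold once $s_0$ is large. Here $T\subseteq T_\iota$ is any normal subgroup of $F$ of index at most $d(d!)^2$.
\begin{itemize}
\item[(T1)] $P_\iota\le_{C_1}P[T_\iota]$, and $\pi_\iota(P_\iota)$ contains $S_\iota$ with index at most $C_1$. Moreover, $|S_\iota|>C_1!$.
\item[(T2)] If $T$ avoids $\iota$, then $P_\iota\cap P[T]$ covers $S_\iota$.
\item[(T3)] The group induced by $P_\iota\cap P[T]$ on $Z^1(F,M)$, respectively on $\Lambda$, has exactly one composition factor of order greater than $C_1!$. It is $S(M,T)$, respectively $\Alt(\Lambda\setminus\Lambda_T)$.
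\end{itemize}
We fix $s_0$ so large that these statements and the proof of Lemma \ref{lem:inv} apply.

Call a normal subgroup $R$ of $F$ \emph{admissible} if it is $P$-invariant and of finite index, and all chief factors of $F/R$ have order at most $d$. The order of $F/R$ is not restricted. We say that $R$ \emph{involves} an irreducible module $M$ if $R\subseteq C_F(M)$ and some cocycle $F\to M$ vanishes on $R$ but not on $C_F(M)$. Equivalently, $M$ is a complemented chief factor of $F/R$. Let $\mc I(R)$ consist of the types $\{M,M^*\}$ for which $R$ involves $M$ or $M^*$, and of the cells that have a member containing $R$. Since $P_\Lambda$ is transitive on $\Lambda$, all members of such a cell contain $R$.

\begin{thm}\label{thm:main}
There is a constant $C=C(d)$ with the following property. For every $n$ and every admissible $R$, the composition factors of order greater than $C$ of the image of $P$ in $\Aut(F/R)$ are exactly the groups $S_\iota$ with $\iota\in\mc I(R)$ and $|S_\iota|>C$, one for each $\iota$.
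\end{thm}

The proof rests on three lemmas.

\begin{lem}\label{lem:inv}
Let $R$ be admissible and let $\iota$ be a type.
\begin{enumerate}
\item If $\iota\in\mc I(R)$, then $P[R]\le\Ker\pi_\iota$.
\item If $\iota\notin\mc I(R)$, then every normal subgroup $T\supseteq R$ of index at most $d!$ avoids $\iota$.
\end{enumerate}
\end{lem}
\begin{proof}
Both statements are clear for a cell. Let $\iota=\{M,M^*\}$.

(1) We may assume that $R$ involves $M$. So there is a cocycle $z$ vanishing on $R$ that defines a surjection $F\to M\rtimes(F/T_\iota)$. Lemma \ref{lem:many}, with $N=M$, gives many different cocycles $z\beta$ with $z\beta-z\in Z$. They vanish on $R$. So, for large $s_0$, the $P_\iota$-submodule of $Z$ formed by the lifts vanishing on $R$ has order greater than $|Z|/|V(M,T_\iota)|$. It therefore has $V(M,T_\iota)$ as a composition factor. As $P[R]$ acts trivially on this submodule, it acts trivially on $V(M,T_\iota)$.

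(2) Suppose that $M$, say, is a chief factor of $F/T$. Enlarging $T$, we may assume that $M$ is a minimal normal subgroup of $F/T$. Let $\varphi\colon F\to F/T$ be the natural map. By Lemma \ref{lem:many}, some $\varphi\beta$ is congruent to $\varphi$ modulo $M$ and has kernel different from $T$. The cocycle $x\mapsto(\varphi\beta)(x)\varphi(x)^{-1}$ vanishes on $R$ but not on $T\subseteq C_F(M)$. Hence $\iota\in\mc I(R)$.
\end{proof}

The second lemma says that the types account for all large composition factors.

\begin{lem}\label{lem:upper}
There is $C_2\ge C_1$ with the following property. Let $R'\subsetneq R$ be admissible, with no $P$-invariant normal subgroup of $F$ strictly between them. Then $R\subseteq T_\kappa$ for all $\kappa\in\mc I(R')$, and
\[P[R']\le_{C_2}P[R]\cap\bigcap_{\kappa\in\mc I(R')}\Ker\pi_\kappa.\]
\end{lem}
\begin{proof}
By minimality, $R/R'$ is a product of minimal normal subgroups of $F/R'$. They are all non-abelian or all abelian of the same exponent $p$. Such a product centralizes every abelian chief factor, and its image in a quotient lies in the socle. This gives the first assertion. Let $\Gamma$ be the group on the right. It contains $P[R']$ by Lemma \ref{lem:inv}(1). Below, $C_2$ is enlarged finitely many times.

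Suppose that $R/R'$ is non-abelian. Then $R'=R\cap\bigcap K$, where $K$ runs over the centralizers of its chief factors, and $R\subseteq K^+$ for each $K$. Let $\mc F$ be the family of $K$. By \eqref{eq:family}, $\Gamma\cap P_{\mc F}\le_d\Gamma$. If $K$ has support at least $s_0$, then $\Gamma$ fixes $K$. Otherwise $|\mc F|\le d^{s_0}$. The stabilizer of $K$ acts on $F/K$, which has order at most $d!$, with kernel $P[K]$. Hence $\Gamma\cap P[K]\le_{C_2}\Gamma$ in both cases. Intersecting over all $K$ gives the result.

Suppose that $R/R'$ is abelian, and let $M$ be one of its irreducible summands. If $R'$ does not involve $M$, then all cocycles in $Z^1(F/R',M)$ vanish on $R$, so $\Gamma$ fixes them. If $R'$ involves $M$, then the group induced by $\Gamma$ on $Z^1(F,M)$ has composition factors of bounded order. This follows from (T3) if the support is at least $s_0$, and from \eqref{eq:quot} and $|Z|\le d^{s_0}$ otherwise. So the subgroup $\Gamma'$ that acts trivially on $Z^1(F/R',M)$ for all these $M$ satisfies $\Gamma'\le_{C_2}\Gamma$.

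Let $\beta\in\Gamma'$ and $f\in\Hom_F(R/R',M)$. The map $x\mapsto f(\beta(x)x^{-1})$ is a cocycle on $F/R'$, so it is fixed by $\beta$. Its restriction to $R/R'$ is $f\circ(\beta-1)$. Hence $f\circ(\beta-1)^2=0$. As $R/R'$ is semisimple, $(\beta-1)^2=0$ on $R/R'$. Thus $\beta^p$ is trivial on $R/R'$ and on $F/R$, and $\beta^{p^2}$ is trivial on $F/R'$. So $\Gamma'/P[R']$ is a finite $p$-group with $p\le d$, and the result follows.
\end{proof}

The third lemma says that different types are independent.

\begin{lem}\label{lem:indep}
Let $\iota\ne\kappa$ be types, and suppose that $T_\kappa$ avoids $\iota$. Then $P_\iota\cap\Ker\pi_\kappa$ covers $S_\iota$.
\end{lem}
\begin{proof}
Put $T=T_\iota\cap T_\kappa$. If $\kappa=\{M,M^*\}$, choose a cocycle $z$ representing a non-zero vector of $V(M,T)$, and let $T'$ be the kernel of its restriction to $T$. If $\kappa$ is a cell $\Lambda$, choose $K\in\Lambda\setminus\Lambda_T$ and put $T'=T\cap K$. In both cases $|F/T'|\le d(d!)^2$.

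We check that $T'$ avoids $\iota$. The chief factors of $F/T'$ are $T/T'$ and chief factors of $F/T_\iota$ or $F/T_\kappa$. This settles the case in which $\iota$ is a pair of modules. Let $\iota$ be a cell, and suppose that $K_1\in\iota$ contains $T'$. By \eqref{eq:prime}, $K_1$ does not contain $T$. If $T/T'$ is abelian, this contradicts \eqref{eq:prime}. Otherwise $K_1\supseteq K$, so $K_1=K$ or $K_1\supseteq K^+=T_\kappa$. Both are excluded by the hypotheses.

Put $\Delta=P_\iota\cap P_\kappa\cap P[T]$ and $\Delta'=\Delta\cap P[T']$. By (T1),
\[\Delta\le_{C_1}P_\kappa\cap P[T]\qquad\text{and}\qquad\Delta'\le_{C_1}P_\iota\cap P[T'].\]
So $\Delta'$ covers $S_\iota$, by (T2). Suppose that the lemma is false. By Lemma \ref{lem:small}(4), applied in $P_\iota\cap P_\kappa$, the restriction of $\pi_\iota$ to $\Delta$ factors through $\pi_\kappa$. It then factors through the group $\Gamma$ induced by $\Delta$ on $Z^1(F,M)$, respectively on $\Lambda$.

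By (T3), $\Gamma$ has exactly one composition factor of order greater than $C_1!$, namely $S'=S(M,T)$, respectively $S'=\Alt(\Lambda\setminus\Lambda_T)$. Moreover, $\Gamma$ covers $S'$ under the natural map $\pi'\colon\Gamma\to\Aut(S')$. Neither $\Ker\pi_\iota$ nor $\Ker\pi'$, taken in $\Gamma$, has a composition factor of order greater than $C_1!$. By Lemma \ref{lem:small}(4), each kernel lies in the other. As $\Delta'$ covers $S_\iota$, it therefore covers $S'$. This is impossible, because $\Delta'$ fixes the vector represented by $z$, respectively the point $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $s_1\ge s_0$ such that $|S_\iota|>C_2!$ whenever $s(\iota)\ge s_1$. For the other types $|S_\iota|$ is bounded. Take a maximal chain
\[F=R_0\supsetneq R_1\supsetneq\dotsb\supsetneq R_l=R\]
of $P$-invariant normal subgroups. All $R_j$ are admissible, $\mc I(R_0)$ is empty, and $\mc I(R_j)\subseteq\mc I(R_{j+1})$.

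Let $s(\iota)\ge s_1$, let $j<l$, and suppose that $\iota\notin\mc I(R_j)$. We claim that both groups
\[G_j=P_\iota\cap P[R_j]\qquad\text{and}\qquad G_j'=G_j\cap\bigcap_{\kappa\in\mc I(R_{j+1})\setminus\{\iota\}}\Ker\pi_\kappa\]
cover $S_\iota$. The group $G_0=P_\iota$ does. If $G_j'$ covers $S_\iota$ and $\iota\notin\mc I(R_{j+1})$, then $G_{j+1}\le_{C_2}G_j'$ by Lemma \ref{lem:upper}, so $G_{j+1}$ covers $S_\iota$. By induction, it suffices to show that $G_j'$ covers $S_\iota$ if $G_j$ does.

Put $\Gamma_j=P[R_j]\cap\bigcap_{\kappa\in\mc I(R_{j+1})}P_\kappa$. Since $R_j\subseteq T_\kappa$ for all these $\kappa$, (T1) gives $\Gamma_j\le_{C_1}P[R_j]$. In particular, $G_j\cap\Gamma_j$ covers $S_\iota$. Let $\kappa\in\mc I(R_{j+1})\setminus\{\iota\}$. By Lemma \ref{lem:inv}(2), $T_\kappa$ avoids $\iota$. So $P_\iota\cap\Ker\pi_\kappa$ covers $S_\iota$ by Lemma \ref{lem:indep}. This group and $G_j\cap P_\kappa$ are both normal in $P_\iota\cap P_\kappa$, so their intersection $G_j\cap\Ker\pi_\kappa$ covers $S_\iota$. By Lemma \ref{lem:small}(3), so does $G_j\cap\Gamma_j\cap\Ker\pi_\kappa$. These groups, for varying $\kappa$, are normal in $G_j\cap\Gamma_j$, and their intersection is $G_j'$. This proves the claim.

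By Lemma \ref{lem:inv}(1), $\Gamma_j$ contains $P[R_{j+1}]$. The groups $P[R_j]/P[R_{j+1}]$ and $\Gamma_j/P[R_{j+1}]$ have the same composition factors of order greater than $C_1!$. Consider the homomorphism
\[\Gamma_j/P[R_{j+1}]\longrightarrow\prod_{\kappa\in\mc I(R_{j+1})}\pi_\kappa(P_\kappa).\]
By Lemma \ref{lem:upper}, the composition factors of its kernel have order at most $C_2!$. By Lemma \ref{lem:inv}(1), its coordinates at $\kappa\in\mc I(R_j)$ are trivial. By the claim, its image contains the product of the groups $S_\iota$ with $\iota\in\mc I(R_{j+1})\setminus\mc I(R_j)$ and $s(\iota)\ge s_1$. The quotient of the image by this product embeds in a direct product of groups of bounded order, by (T1) and the choice of $s_1$.

Choose $C$ larger than all these bounds and larger than $|S_\iota|$ for $s(\iota)<s_1$. Then the composition factors of $P[R_j]/P[R_{j+1}]$ of order greater than $C$ are the groups $S_\iota$ of such order with $\iota\in\mc I(R_{j+1})\setminus\mc I(R_j)$. Taking all $j$ together, we obtain the theorem.
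\end{proof}

\section{Braid group images of solutions}\label{sec:7}

Let $(X,r)$ be a solution and put $d=\max\{2,|\Sigma|\}$. A type \emph{occurs} in a homomorphism $\varphi$ from $F$ to a finite group if $\Ker\varphi$ does not avoid it. Thus $\{M,M^*\}$ occurs if one of the two modules is a chief factor of $\varphi(F)$. A cell occurs if it contains the centralizer in $F$ of a chief factor of $\varphi(F)$.

\begin{thm}\label{thm:sol}
For every solution $(X,r)$ there is a constant $C$ with the following property. Let $n\ge1$ and let $\Omega\subseteq X^n$ be $P_n$-invariant. The composition factors of order greater than $C$ of the image of $P_n$ in $\Sym(\Omega)$ are exactly the groups $S_\iota$ of order greater than $C$, one for each type $\iota$ that occurs in $\ov\omega$ for some $\omega\in\Omega$.
\end{thm}
\begin{proof}
Put $R=\bigcap_{\omega\in\Omega}\Ker\ov\omega$. Every chief factor of $F/R$ is $F$-isomorphic to a chief factor of some $\ov\omega(F)\le\Sigma$. Hence $R$ is admissible, and every type in $\mc I(R)$ occurs in some $\ov\omega$. The converse holds by Lemma \ref{lem:inv}(2).

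Let $P_\Omega\le P[R]$ be the kernel of the action on $\Omega$. By (H3), for each $\omega=(x_1,\dotsc,x_n)\in\Omega$ and each $i$, the group $P[R]$ acts on $\{x\in X:\sigma_x=\sigma_{x_i}\}$ through elements of $\Sigma$. The group $P_\Omega$ is the intersection of the stabilizers of the points $x_i$ in these actions. So $P_\Omega\le_{|X|}P[R]$, and Theorem \ref{thm:main} applies.
\end{proof}

If $\Omega$ is $B_n$-invariant, then the image of $B_n$ modulo that of $P_n$ is a quotient of $\Sym_n$. So it has at most one further large composition factor, namely $\Alt_n$.

\begin{cor}\label{cor:detect}
Let $(X,r)$ be a solution, and let $\Gamma_n$ be the image of $P_n$ in $\Sym(X^n)$.
\begin{enumerate}
\item With finitely many exceptions, a simple group that is a composition factor of some $\Gamma_n$ is alternating, or classical over a field whose order divides $|\Sigma|$.
\item Alternating groups of unbounded degree occur if and only if $\Sigma$ is not solvable.
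\item All $\Gamma_n$ are solvable if and only if $\Sigma$ is nilpotent.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) is immediate. If $\omega$ contains every element of $X$ at least $s$ times, then every non-central chief factor of $\Sigma$ has support at least $s$. Since a classical group of large dimension is not alternating, this gives (2) and the forward implication in (3).

Let $\Sigma$ be nilpotent, and use the notation of the preceding proof with $\Omega=X^n$. Then $F/R$ is nilpotent. The group $P$ acts trivially on its abelianization, and hence on its lower central factors, so $P/P[R]$ is nilpotent. The group $P[R]/P_\Omega$ embeds in a product of sections of $\Sigma$, so it is nilpotent too.
\end{proof}

\begin{ex}
Let $X=\mb F_q$ and $\sigma_y(x)=tx+(1-t)y$, where $t\ne0,1$ generates $\mb F_q$ over its prime field. The only non-central chief factor that occurs is $M=\mb F_q$, on which all generators of $F$ act by the same scalar $t^{\pm1}$. So for large $n$ the group $\Gamma_n$ has exactly one large composition factor. It is classical of dimension $n-2$ if $t^n=1$, and of dimension $n-1$ otherwise. It is symplectic if $t=-1$, unitary if $t^{-1}\ne t$ is a Galois conjugate of $t$, and linear in the remaining cases. This is the familiar Burau representation over a finite field.
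\end{ex}

\begin{ex}
Let $X$ be the rack of transpositions in $\Sym_4$, let $n$ be large and even, and let $\Omega$ consist of the generating tuples with product $1$. The chief factor of order $3$ gives the same $F$-module for all $\omega$. It contributes one factor ${\rm PSp}_{n-2}(3)$. The chief factor of order $4$ gives one module for each kernel of an induced surjection $F\to\Sym_3$, and there are $(3^{n-2}-1)/2$ such kernels. Each contributes a classical group of dimension $n-4$ over $\mb F_2$. This agrees with the computation of Allcock and Hall \cite{AH}, who show that these groups are symplectic.
\end{ex}

We finish with the question of Etingof, Rowell, and Witherspoon. Let $G$ be a finite group, and let $D^\alpha(G)$ be its quantum double over $\mb C$, twisted by a $3$-cocycle $\alpha$. As in \cite{ERW}, we may assume that the values of $\alpha$ are roots of unity of order dividing $|G|$. Let $\Gamma_n(G,\alpha)$ be the image of $P_n$ on the $n$th tensor power of the regular module. The image for any other finite-dimensional module is a quotient of this group.

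\begin{thm}
There is a constant $C$, depending only on $G$, such that the composition factors of $\Gamma_n(G,\alpha)$ of order greater than $C$ are exactly the groups $S_\iota$ of such order, one for each type that occurs in a homomorphism $F\to G$. In particular, they do not depend on $\alpha$. Moreover, as $n$ varies:
\begin{enumerate}
\item classical groups of characteristic $p$ and unbounded dimension occur if and only if $G$ has no normal $p$-complement;
\item alternating groups of unbounded degree occur if and only if $G$ is not solvable;
\item all $\Gamma_n(G,\alpha)$ are solvable if and only if $G$ is nilpotent.
\end{enumerate}
\end{thm}
\begin{proof}
By the proof of \cite[Theorem 4.2]{ERW}, the braid group acts by monomial matrices whose non-zero entries are roots of unity of order dividing $|G|$. The underlying permutation action is that of the solution
\[X=G\times G,\qquad r\big((x,a),(y,b)\big)=\big((xyx^{-1},xb),(x,a)\big).\]
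So $\Gamma_n(G,\alpha)$ maps onto the group $\Gamma_n$ of this solution, with abelian kernel of exponent dividing $|G|$. Here $\Sigma\cong G$, and every element of $\Sigma$ has the form $\sigma_u$ with $u\in X$. Thus every homomorphism $F\to G$ is some $\ov\omega$. The first assertion, (2) and (3) now follow from Theorem \ref{thm:sol} and Corollary \ref{cor:detect}.

Classical groups of characteristic $p$ and unbounded dimension occur exactly when some subgroup of $G$ has a non-central chief factor of $p$-power order. If $G$ has a normal $p$-complement, then so do its subgroups, and all such factors are central. Otherwise, by Frobenius' normal complement theorem, some $p'$-element $g$ normalizes a $p$-subgroup $Q$ without centralizing it. Then $Q\langle g\rangle$ has a non-central chief factor of $p$-power order. This proves (1).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} D. Allcock and C. Hall, \emph{Monodromy groups of Hurwitz-type problems}, Adv. Math. \textbf{225} (2010), 69--80.
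\bibitem{Bi} A. Bianchi, \emph{Stable rational cohomology splitting of moduli of branched covers of curves}, arXiv:2609.36884.
\bibitem{CK} P. J. Cameron and W. M. Kantor, \emph{$2$-transitive and antiflag transitive collineation groups of finite projective spaces}, J. Algebra \textbf{60} (1979), 384--422.
\bibitem{DW} M. Dettweiler and S. Wewers, \emph{Variation of parabolic cohomology and Poincar\'e duality}, S\'emin. Congr. \textbf{13}, Soc. Math. France, 2006, 145--164.
\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Grad. Texts in Math. \textbf{163}, Springer, 1996.
\bibitem{Dr} V. G. Drinfeld, \emph{On some unsolved problems in quantum group theory}, Lecture Notes in Math. \textbf{1510}, Springer, 1992, 1--8.
\bibitem{DT} N. M. Dunfield and W. P. Thurston, \emph{Finite covers of random $3$-manifolds}, Invent. Math. \textbf{166} (2006), 457--521.
\bibitem{ERW} P. Etingof, E. Rowell, and S. Witherspoon, \emph{Braid group representations from twisted quantum doubles of finite groups}, Pacific J. Math. \textbf{234} (2008), 33--41.
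\bibitem{ESS} P. Etingof, T. Schedler, and A. Soloviev, \emph{Set-theoretical solutions to the quantum Yang--Baxter equation}, Duke Math. J. \textbf{100} (1999), 169--209.
\bibitem{FV} M. D. Fried and H. V\"olklein, \emph{The inverse Galois problem and rational points on moduli spaces}, Math. Ann. \textbf{290} (1991), 771--800.
\bibitem{GVdB} T. Gateva-Ivanova and M. Van den Bergh, \emph{Semigroups of I-type}, J. Algebra \textbf{206} (1998), 97--112.
\bibitem{Ja} L. Jain, \emph{Big mod $\ell$ monodromy for families of $G$ covers}, Ph.D. thesis, University of Wisconsin--Madison, 2016.
\bibitem{JKV} E. Jespers, {\L}. Kubat, and A. Van Antwerpen, \emph{The structure monoid and algebra of a non-degenerate set-theoretic solution of the Yang--Baxter equation}, Trans. Amer. Math. Soc. \textbf{372} (2019), 7191--7223.
\bibitem{Ka} W. M. Kantor, \emph{Antiflag transitive collineation groups}, arXiv:1806.02203.
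\bibitem{LL} A. Landesman and I. Levy, \emph{The stable homology of Hurwitz modules and applications}, arXiv:2510.02068.
\bibitem{LLS} A. Landesman, D. Litt, and W. Sawin, \emph{Big monodromy for higher Prym representations}, arXiv:2401.13906.
\bibitem{LYZ} J.-H. Lu, M. Yan, and Y.-C. Zhu, \emph{On the set-theoretical Yang--Baxter equation}, Duke Math. J. \textbf{104} (2000), 1--18.
\bibitem{Ne} S. Nesterov, \emph{Mod $p$ monodromy of cyclic covers of the projective line}, arXiv:2604.27391.
\bibitem{Ra} E. M. Rains, \emph{The monodromy of cyclic Pryms}, arXiv:2512.19597.
\bibitem{RV} D. P. Roberts and A. Venkatesh, \emph{Hurwitz monodromy and full number fields}, Algebra Number Theory \textbf{9} (2015), 511--545.
\bibitem{So} A. Soloviev, \emph{Non-unitary set-theoretical solutions to the quantum Yang--Baxter equation}, Math. Res. Lett. \textbf{7} (2000), 577--596.
\bibitem{Wo} M. M. Wood, \emph{An algebraic lifting invariant of Ellenberg, Venkatesh, and Westerland}, Res. Math. Sci. \textbf{8} (2021), Paper No. 21.
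\end{thebibliography}

\end{document}
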